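\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amsmath}

\title{A short proof of the structure theorem for nearly Sasakian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\D}{\mathcal D}
\newcommand{\Lie}{\mathcal L}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cappelletti-Montano and Dileo on the foliations of a nearly Sasakian manifold. We obtain it in the sharp form due to De Nicola, Dileo and Yudin, according to which a nearly Sasakian non-Sasakian manifold has dimension $5$. The proof starts from the definition and uses neither the curvature tensor nor a splitting into eigenbundles. It consists of one Lie derivative along the Reeb vector field and two evaluations of an exterior derivative. We also recover the correspondence between these manifolds and a class of nearly hypo $SU(2)$-structures.
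\end{abstract}

\maketitle

\section{Introduction}

In \cite{BSY} Blair, Showers and Yano carried the nearly K\"ahler condition $(\nabla_XJ)X=0$ of Gray \cite{Gray} over to Sasakian geometry. They called an almost contact metric manifold $(M,\phi,\xi,\eta,g)$ \emph{nearly Sasakian} when
\begin{equation}\label{def}
(\nabla_X\phi)Y+(\nabla_Y\phi)X=2g(X,Y)\xi-\eta(X)Y-\eta(Y)X
\end{equation}
holds for all $X$ and $Y$, and they found a non-Sasakian example on a totally umbilical $S^5\subset S^6$. The theory was developed by Olszak \cite{Olszak, Olszak1}, and it revolves around the operator
\begin{equation}\label{defh}
hX:=\nabla_X\xi+\phi X,
\end{equation}
which vanishes exactly in the Sasakian case. Let $\D(\mu)$ denote the eigendistribution of $h^2$ with eigenvalue $\mu$, and $[\xi]$ the line field spanned by $\xi$. Cappelletti-Montano and Dileo established the following structure theorem.

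\begin{theorem}[{\cite[Theorem 1.1]{CD}}]\label{structure}
On a nearly Sasakian non-Sasakian manifold $M$ the distinct eigenvalues $0,-\lambda_1^2,\ldots,-\lambda_r^2$ of $h^2$ are constant, and there is an orthogonal decomposition
\[TM=\D(0)\oplus\D(-\lambda_1^2)\oplus\cdots\oplus\D(-\lambda_r^2)\]
with the following properties:
\begin{enumerate}
\item[a)] $\D(0)$ has odd rank $2p+1$ and is tangent to a totally geodesic foliation, with Sasakian leaves if $p>0$;
\item[b)] for every $i$, $[\xi]\oplus\D(-\lambda_i^2)$ is tangent to a totally geodesic foliation by nearly Sasakian non-Sasakian manifolds of dimension $5$;
\item[c)] if $p>0$, then $[\xi]\oplus\D(-\lambda_1^2)\oplus\cdots\oplus\D(-\lambda_r^2)$ is tangent to a totally geodesic Riemannian foliation which is transversely K\"ahler.
\end{enumerate}
\end{theorem}

The proof in \cite{CD} takes from \cite{Olszak} a formula for $\nabla h^2$, and also the theorem that $\dim M=5$ whenever $h^2$ is a non-zero constant multiple of $I-\eta\otimes\xi$. Building on Theorem \ref{structure}, De Nicola, Dileo and Yudin \cite{DDY} then showed that non-Sasakian examples exist only in dimension $5$, so that in fact $p=0$ and $r=1$. A self-contained proof of this result was given by the four authors together in \cite{CDDY}, and it is the simplest complete proof that we know of. It first shows that $\phi$, acting as a derivation, annihilates the curvature tensor. From this it obtains $\nabla^2\xi$, the constancy of the spectrum of $(\nabla\xi)^2$, a splitting of $TM$ into eigenbundles and part of $\nabla^2\phi$, and it uses these to determine $\nabla\phi$ completely.

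In this paper we show that none of these steps is needed. We prove directly the following statement, of which Theorem \ref{structure} is an immediate consequence.

\begin{theorem}\label{sharp}
If $(M,\phi,\xi,\eta,g)$ is nearly Sasakian and not Sasakian, then $\dim M=5$ and
\[h^2=-\lambda^2(I-\eta\otimes\xi)\]
for a constant $\lambda>0$.
\end{theorem}

The argument has three steps. First, the Lie derivative of \eqref{def} along $\xi$ says that $K=\phi h$ satisfies $(\nabla_XK)X=0$. Secondly, evaluating the identity $d^2\eta=0$ on a triple $(X,\phi X,Z)$, we find that the image of $K$ lies in the kernel of the restriction of $d\Phi$ to $\ker\eta$, where $\Phi$ is the fundamental $2$-form. Thirdly, evaluating $d^2\Phi=0$ on one quadruple, we find that a non-zero $K$ leaves room for only four dimensions in $\ker\eta$. The constancy of $\lambda$ comes last, from the first step.

Several ingredients are due to others. The first order identities of Section \ref{prel} are known from \cite{BSY, Olszak, Olszak1, CD}. The conclusion of the first step appears in \cite{CD} in dimension $5$, and it can be read off from \cite[Proposition 3.1]{DDY} in general; in both places it comes after the structure theorem. The conclusion of the second step is part of a formula of Olszak \cite{Olszak}. The idea of bounding the dimension by means of $d^2=0$ and the $4$-form $d\eta\wedge g(K\cdot,\cdot)$ is that of \cite{DDY}, and consequences of $d^2\eta=0$ and $d^2\Phi=0$ for general almost contact metric structures are studied in \cite{MC}. Our contribution is the direct derivation of the first two steps, together with the observation that they suffice for the third, without any further knowledge of $\nabla\phi$.

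Theorems \ref{sharp} and \ref{structure} are proved in Section \ref{dimension}. In Section \ref{SU2}, on which those proofs do not depend, we derive the other principal result of \cite{CD}, the description of the $5$-dimensional case by $SU(2)$-structures.

\medskip

Manifolds are smooth and connected, and $\nabla$ is the Levi-Civita connection. For a $2$-form $\alpha$, our conventions are that $d\alpha(X,Y,Z)$ and $(\eta\wedge\alpha)(X,Y,Z)$ are the cyclic sums of $(\nabla_X\alpha)(Y,Z)$ and $\eta(X)\alpha(Y,Z)$, with no numerical factor.

\section{Preliminaries}\label{prel}

An \emph{almost contact metric structure} $(\phi,\xi,\eta,g)$ consists of a Riemannian metric $g$, a unit vector field $\xi$, its dual $1$-form $\eta$, and a skew-symmetric endomorphism $\phi$ with $\phi^2=-I+\eta\otimes\xi$. Thus $\phi\xi=0$, and $\phi$ is an orthogonal complex structure on $\D:=\ker\eta$. To a skew-symmetric endomorphism $A$ we attach the $2$-form $\omega_A(X,Y):=g(AX,Y)$. The fundamental $2$-form is $\Phi=-\omega_\phi$.

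For any such structure put
\begin{equation}\label{defT}
T(X,Y,Z):=g\big((\nabla_X\phi)Y-g(X,Y)\xi+\eta(Y)X,\,Z\big).
\end{equation}
This tensor is skew-symmetric in $Y,Z$, and its cyclic sum is $d\omega_\phi$. The structure is \emph{Sasakian} when $T=0$ (see \cite[Theorem 6.3]{Blair}), while \eqref{def} says precisely that $T$ is a $3$-form.

In the rest of this section and in the next one the structure is nearly Sasakian, and we write
\[K:=\nabla_\xi\phi.\]
Then $K$ is skew-symmetric and $i_\xi T=\omega_K$. In particular $K\xi=0$, and $K$ takes values in $\D$. The next two lemmas collect known facts, which we prove for completeness.

\begin{lemma}\label{basic}
The operators $h$ and $K$ are skew-symmetric, vanish on $\xi$ and anticommute with $\phi$, and
\[K=\phi h,\qquad h=-\phi K,\qquad K^2=h^2.\]
The vector field $\xi$ is Killing, $\nabla_\xi\xi=0$, and
\begin{equation}\label{ext}
d\eta=2(\omega_h-\omega_\phi),\qquad d\omega_h=d\omega_\phi=3T,\qquad \Lie_\xi h=\Lie_\xi\phi=3K.
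\end{equation}
The structure is Sasakian if and only if $h$ vanishes identically.
\end{lemma}
\begin{proof}
Since $(\nabla_X\phi)\xi=-\phi\nabla_X\xi$, equation \eqref{def} with $Y=\xi$ reads $KX-\phi\nabla_X\xi=\phi^2X$, that is $K=\phi h$. As $\xi$ has unit length, $h$ takes values in $\D$, so $h=-\phi K$. Hence $\nabla_\xi\xi=h\xi=0$, and applying $\nabla_\xi$ to $\phi^2=-I+\eta\otimes\xi$ gives $K\phi+\phi K=0$. It follows that $h$ is skew-symmetric, that it anticommutes with $\phi$, and that $K^2=h^2$.

Now $\nabla\xi=h-\phi$ is skew-symmetric, so $\xi$ is Killing and $d\eta=2(\omega_h-\omega_\phi)$. From $d^2\eta=0$ we get $d\omega_h=d\omega_\phi=3T$. Cartan's formula then gives $\Lie_\xi\omega_h=\Lie_\xi\omega_\phi=3\omega_K$, which is the last equation in \eqref{ext} because $\Lie_\xi g=0$. Finally, $h=0$ implies $3T=d\omega_h=0$, and $T=0$ implies $K=0$ and so $h=0$.
\end{proof}

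\begin{lemma}\label{type}
For all $X,Y,Z\in\D$,
\begin{gather}
T(X,\phi X,Z)=0,\qquad \omega_K(X,\phi X)=0,\qquad d\eta(X,\phi X)=-2|X|^2,\label{lines}\\
T(\phi X,Y,Z)=T(X,\phi Y,Z)=T(X,Y,\phi Z).\label{move}
\end{gather}
\end{lemma}
\begin{proof}
Let $X$ be a section of $\D$. For every vector $Z$, tangent to $\D$ or not,
\[2g((\nabla_Z\phi)X,\phi X)=Z|\phi X|^2-Z|X|^2=0.\]
Taking $Z\in\D$ and $Z=\xi$ we obtain the first two equations in \eqref{lines}. The third follows from \eqref{ext}, since $g(hX,\phi X)=-g(KX,X)=0$. Polarizing the first equation gives $T(X,\phi Y,Z)=T(\phi X,Y,Z)$, and \eqref{move} follows by cyclic symmetry.
\end{proof}

By the last equation in \eqref{lines}, $d\eta$ is non-degenerate on $\D$. So we already have the following result of \cite{CD}, for which a direct proof is also given in \cite{CDDY}.

\begin{corollary}
The $1$-form $\eta$ of a nearly Sasakian structure is a contact form.
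\end{corollary}

\section{The dimension and the foliations of a nearly Sasakian manifold}\label{dimension}

We begin by differentiating the defining equation along the Reeb flow.

\begin{lemma}\label{killing}
One has $(\nabla_XK)X=0$ for every $X$. Equivalently, the tensor $S(X,Y,Z):=g((\nabla_XK)Y,Z)$ is a $3$-form.
\end{lemma}
\begin{proof}
The local flow of the Killing field $\xi$ preserves $g$, $\xi$, $\eta$ and $\nabla$. Hence $\Lie_\xi$ commutes with $\nabla$ and annihilates the tensor on the right-hand side of \eqref{def}. Applying it to \eqref{def} and using $\Lie_\xi\phi=3K$, we get $(\nabla_XK)Y+(\nabla_YK)X=0$.
\end{proof}

\begin{lemma}\label{kernel}
For all $X,Y,Z\in\D$ one has $T(KX,Y,Z)=0$.
\end{lemma}
\begin{proof}
All vectors in this proof lie in $\D$. The covariant derivative of $h=-\phi K$ is given by
\begin{equation}\label{nablah}
(\nabla_X\omega_h)(Y,Z)=S(X,Y,\phi Z)-T(X,KY,Z).
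\end{equation}
By \eqref{ext} and \eqref{lines},
\[0=d\omega_h(X,\phi X,Z)=-(\nabla_X\omega_h)(Z,\phi X)+(\nabla_{\phi X}\omega_h)(Z,X)+(\nabla_Z\omega_h)(X,\phi X).\]
Substitute \eqref{nablah} in the three summands. The terms in $S$ are, up to sign, $S(X,Z,X)$, $S(\phi X,Z,\phi X)$ and $S(Z,X,X)$, and they vanish by Lemma \ref{killing}. There remains
\[0=T(X,KZ,\phi X)-T(\phi X,KZ,X)-T(Z,KX,\phi X),\]
where the first two terms vanish by \eqref{lines}. Thus $T(KX,X,\phi Z)=0$ by \eqref{move}. Since $\phi Z$ is an arbitrary vector of $\D$, polarization yields
\[T(KX,Y,Z)=-T(KY,X,Z).\]
Combining this with \eqref{move} and $K\phi=-\phi K$, we conclude that
\begin{align*}
T(KX,Y,\phi Z)&=-T(K\phi X,Y,Z)=T(KY,\phi X,Z)\\
&=T(KY,X,\phi Z)=-T(KX,Y,\phi Z),
\end{align*}
and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The $3$-form $\psi:=T-\eta\wedge\omega_K$ agrees with $T$ on $\D$ and satisfies $i_\xi\psi=0$. So Lemma \ref{kernel} and \eqref{lines} give
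\[\psi(KE,\cdot,\cdot)=0,\qquad \psi(X,\phi X,\cdot)=0\]
for all sections $E,X$ of $\D$. Therefore $\psi$ vanishes identically as soon as two of its arguments are taken from the list $KE,\,K^2E,\,X,\,\phi X$. This is the case in every term of the formula expressing $d\psi(KE,K^2E,X,\phi X)$ by derivatives and Lie brackets, so that function is zero. On the other hand $dT=0$ by \eqref{ext}, whence $d\psi=-d\eta\wedge\omega_K+\eta\wedge d\omega_K$. We obtain the pointwise identity
\begin{equation}\label{key}
(d\eta\wedge\omega_K)(KE,K^2E,X,\phi X)=0\qquad\text{for all }E,X\in\D.
\end{equation}

By Lemma \ref{basic} there are points at which $h\neq0$. Let $x$ be any of them, and let $E\in\D_x$ be a unit eigenvector of $h^2=K^2$ with eigenvalue $-\lambda^2<0$. The vectors $E,\phi E,hE,KE$ are non-zero and pairwise orthogonal, because $\phi$, $h$ and $K=\phi h$ are skew-symmetric. They span a $4$-dimensional subspace $W\subset\D_x$, invariant under $\phi$, $h$ and $K$, on which $h^2=-\lambda^2I$.

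Let $X\in\D_x$ be orthogonal to $W$. Both $d\eta$ and $\omega_K$ vanish on $W\times W^\perp$, and $\omega_K(X,\phi X)=0$. So only one term of \eqref{key} survives, and by \eqref{lines} it is
\[0=\omega_K(KE,K^2E)\,d\eta(X,\phi X)=-2\lambda^4|X|^2.\]
Hence $\D_x=W$ and $\dim M=5$.

We have also shown that $h^2=-f(I-\eta\otimes\xi)$ at every point, where $f:=-\frac14\operatorname{tr}h^2$ is smooth and positive somewhere. Along a geodesic $\gamma$ the field $K\dot\gamma$ is parallel by Lemma \ref{killing}, and $\eta(\dot\gamma)$ is constant because $\xi$ is Killing. Since
\[|K\dot\gamma|^2=f\,\big(|\dot\gamma|^2-\eta(\dot\gamma)^2\big),\]
the function $f$ is constant along every geodesic whose initial velocity is not in $[\xi]$. These velocities span each tangent space, so $df=0$ and $f$ is a positive constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
By Theorem \ref{sharp} the eigenvalues of $h^2$ are the constants $0$ and $-\lambda^2$, with $\D(0)=[\xi]$ and $\D(-\lambda^2)=\D$. This gives the decomposition, with $r=1$ and $p=0$. The leaves of $\D(0)$ are the integral curves of $\xi$, which are geodesics since $\nabla_\xi\xi=0$. The distribution $[\xi]\oplus\D(-\lambda^2)$ is $TM$, and its only leaf is the $5$-dimensional nearly Sasakian non-Sasakian manifold $M$. The remaining assertions concern the case $p>0$, which does not occur.
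\end{proof}

\begin{corollary}[\cite{DDY}]
In dimensions other than $5$, the nearly Sasakian and Sasakian conditions are equivalent.
\end{corollary}

\section{The associated $SU(2)$-structure}\label{SU2}

An \emph{$SU(2)$-structure} on a $5$-manifold is a triple of almost contact metric structures $(\phi_i,\xi,\eta,g)$, $i=1,2,3$, such that $\phi_i\phi_j=\phi_k=-\phi_j\phi_i$ whenever $(i,j,k)$ is a cyclic permutation of $(1,2,3)$. Following Conti and Salamon \cite{CS}, it is denoted by $(\eta,\omega_1,\omega_2,\omega_3)$, where $\omega_i:=\omega_{\phi_i}$. If $\D$ is oriented by $\omega_1\wedge\omega_1$, the $\omega_i$ are an orthogonal frame of the self-dual $2$-forms on $\D$, and they all have the same constant length. The structure is \emph{nearly hypo} \cite{FISU} if $d\omega_1=3\eta\wedge\omega_2$ and $d(\eta\wedge\omega_3)=-2\omega_1\wedge\omega_1$.

We shall use a lemma of Hitchin \cite{Hitchin} on almost hyperk\"ahler structures, in a version for the bundle $\D$.

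\begin{lemma}\label{hitchin}
If $d\omega_1$, $d\omega_2$, $d\omega_3$ vanish on $\D$, then $(\nabla_X\omega_i)(Y,Z)=0$ for all $X,Y,Z\in\D$ and all $i$.
\end{lemma}
\begin{proof}
The connection induced on $\D$ is metric, so it preserves the self-dual forms. Hence there are sections $A_1,A_2,A_3$ of $\D$ such that, for $X\in\D$ and $(i,j,k)$ cyclic,
\[(\nabla_X\omega_i)|_\D=g(A_k,X)\,\omega_j-g(A_j,X)\,\omega_k.\]
The hypothesis becomes $A_k^\flat\wedge\omega_j=A_j^\flat\wedge\omega_k$, and the Hodge operator of $\D$ turns this into $\phi_jA_k=\phi_kA_j$. Applying $\phi_i$ we get $\phi_kA_k=-\phi_jA_j$. The three vectors $\phi_iA_i$ are thus pairwise opposite, so they vanish.
\end{proof}

\begin{theorem}[\cite{CD}]\label{corr}
On a $5$-manifold, the assignment $\phi=\phi_3$ is a bijection from the set of $SU(2)$-structures which satisfy
\begin{equation}\label{system}
d\eta=-2\omega_3+2\lambda\omega_1,\qquad d\omega_1=3\eta\wedge\omega_2,\qquad d\omega_2=-3\eta\wedge(\omega_1+\lambda\omega_3)
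\end{equation}
for some constant $\lambda>0$ onto the set of nearly Sasakian non-Sasakian structures. Every solution of \eqref{system} is nearly hypo.
\end{theorem}
\begin{proof}
Given a nearly Sasakian non-Sasakian structure, Theorem \ref{sharp} and Lemma \ref{basic} show that
\[\phi_1:=\lambda^{-1}h,\qquad\phi_2:=\lambda^{-1}K,\qquad\phi_3:=\phi\]
define an $SU(2)$-structure. As $K\D=\D$, Lemma \ref{kernel} gives $T=\eta\wedge\omega_K$, and the first two equations of \eqref{system} are then contained in \eqref{ext}. Also by \eqref{ext}, $\Lie_\xi K=3(Kh+\phi K)=-3(\lambda^2\phi+h)$. The third equation follows, since
\[d\omega_K=d\,i_\xi T=\Lie_\xi T=\eta\wedge\Lie_\xi\omega_K=-3\lambda\,\eta\wedge(\lambda\omega_3+\omega_1).\]

Conversely, assume \eqref{system}. Differentiating the first equation gives $d\omega_3=3\lambda\eta\wedge\omega_2$. Hence $d(\eta\wedge\omega_3)=d\eta\wedge\omega_3=-2\omega_1\wedge\omega_1$, and the structure is nearly hypo. By Cartan's formula,
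\[\Lie_\xi\eta=0,\qquad\Lie_\xi\omega_1=3\omega_2,\qquad\Lie_\xi\omega_2=-3(\omega_1+\lambda\omega_3),\qquad\Lie_\xi\omega_3=3\lambda\omega_2.\]
Regard $g$ and $\omega_i=g\phi_i$ as isomorphisms $\D\to\D^*$. Then $g=\omega_1\omega_2^{-1}\omega_3$, and the Leibniz rule gives, on $\D$,
\[\Lie_\xi g=3\omega_3+3g\phi_3(\phi_1+\lambda\phi_3)\phi_1+3\lambda\omega_1=0.\]
Together with $\Lie_\xi\eta=0$, this shows that $\xi$ is Killing. So the first equation of \eqref{system} means that $\nabla\xi=-\phi_3+\lambda\phi_1$.

Define $T$ by \eqref{defT} with $\phi=\phi_3$, and put $B:=T-\lambda\eta\wedge\omega_2$. The tensor $B$ is skew-symmetric in its last two arguments, and it vanishes on $\D$ by Lemma \ref{hitchin}. From $(\nabla_X\phi_3)\xi=-\phi_3\nabla_X\xi$ we find $T(X,\xi,Z)=-\lambda\omega_2(X,Z)$, that is $B(X,\xi,Z)=0$ for all $X,Z$. The cyclic sum of $B$ is $d\omega_3-3\lambda\eta\wedge\omega_2=0$, so $B(\xi,Y,Z)=0$ as well. Thus $B=0$ and $T$ is a non-zero $3$-form, which means that $(\phi_3,\xi,\eta,g)$ is nearly Sasakian and not Sasakian. Its operator $h$ is $\lambda\phi_1$, so the two constructions are inverse to each other.
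\end{proof}

\begin{remark}
\emph{In \cite{CD} the constant $\lambda$ may have either sign. Changing the signs of $\lambda$, $\omega_1$ and $\omega_2$ simultaneously preserves both \eqref{system} and $\phi_3$, so the condition $\lambda>0$ is only a normalization.}
\end{remark}

\end{document}
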